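# A local proof of the complex volume formula for optimistic limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every boundary-parabolic representation of a link group, Cho used a shadow-coloring to write down a saddle point of the potential function of a link diagram, and he proved that the optimistic limit there gives the complex volume. We give a short proof of both statements, starting from Zickert's definition of the complex volume. For each dilogarithm $\mathrm{Li}_2(u)$ in the potential function, one Plücker relation factors $1-u$ into a number attached to a crossing and a number attached to a region. The saddle point equations then follow from a cancellation along each side of the diagram, and the volume formula from a cancellation around each region.

## 1 Introduction

Let $L\subset\mathbb S^3$ be an oriented link and $\rho:\pi_1(\mathbb S^3\setminus L)\to\mathrm{PSL}(2,\mathbb C)$ a *boundary-parabolic* representation. As in [3], this means that meridians go to nontrivial parabolic elements. Zickert [15] defined the *complex volume* $\mathrm{vol}(\rho)+i\,\mathrm{cs}(\rho)$. For the holonomy of a hyperbolic link, it consists of the volume and the Chern–Simons invariant.

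The optimistic limit of the Kashaev invariant expresses this number through a diagram $D$ of $L$. It was made rigorous by Yokota [13] and by Cho, Kim and Kim [5], assuming that a certain potential function has a saddle point. Cho [3] removed the assumption. His potential function $V(z,w)$, recalled in Section 3, has a variable $z_k$ for each side of $D$ and extra variables $w^j_k$ at the degenerate crossings $j$. Its saddle point equations are

$$\mathcal H:\qquad \exp\Big(z_k\frac{\partial V}{\partial z_k}\Big)=1,\qquad \exp\Big(w^j_k\frac{\partial V}{\partial w^j_k}\Big)=1 .$$

**Theorem 1.1 (Cho).** *Every admissible shadow-coloring induced by $\rho$ gives an explicit solution $(z^{(0)},w^{(0)})$ of $\mathcal H$, and such colorings always exist.*

The *optimistic limit* is the value at this solution of

$$V_0=V-\sum_k\Big(z_k\frac{\partial V}{\partial z_k}\Big)\log z_k-\sum_{j,k}\Big(w^j_k\frac{\partial V}{\partial w^j_k}\Big)\log w^j_k. \tag{1}$$

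**Theorem 1.2 (Cho).** $\;V_0(z^{(0)},w^{(0)})\equiv i(\mathrm{vol}(\rho)+i\,\mathrm{cs}(\rho))\pmod{\pi^2}$.

The precise statements are Theorems 3.2 and 3.3. We allow any link, and any diagram in which every component has a crossing.

The proof in [3] first identifies $\mathcal H$ with the hyperbolicity equations of a triangulation, using [5] and four further cusp diagrams. It then removes the degenerate crossings and introduces a second potential function. Finally, it compares that function with a formula which Inoue and Kabaya [6] obtained through quandle homology.

We need none of these steps, and we treat positive and negative crossings together. Theorem 1.1 is read off from one factorization (Lemma 3.1). Theorem 1.2 is the sum over the crossings of one local identity (Lemma 3.4), which reaches the degenerate crossings by continuity. We quote only the topological octahedral decomposition, the definition of the complex volume, and the basic properties of the dilogarithm in that definition.

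Most of the ingredients have appeared before. The vector model of the quandle and the exchange of diagonals in an octahedron are from [6]. Our region numbers $t_R$ are, up to sign, Cho's solution [4] for a different potential function; that article quotes its volume formula from earlier work. The closest precedent for our proof of Theorem 1.1 is the work of McPhail-Snyder. The ratios of the $t_R$ are his $a$-coordinates, and he reads the gluing equations as the agreement of these coordinates at the two ends of a side [7]. He also verifies a generalization of Cho's solution by a computation with rational functions [9], and he makes sense of dilogarithm sums at degenerate crossings by limits [8]. Comparing $V_0$ with Zickert's flattenings is the idea of [13, 5]. Our contribution is to make this comparison at a single crossing, in a form that survives degeneration and whose error terms visibly cancel.

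Section 2 sets up the colorings and writes out the definition of the complex volume on a diagram. Section 3 proves the two theorems. Section 4 illustrates the factorization on the examples of [3].

## 2 Quandle

### 2.1 Parabolic elements as vectors

For row vectors $x,y\in\mathbb C^2$, put

$$\langle x,y\rangle=\det(x,y),\qquad x*y=x+\langle x,y\rangle\,y .$$

For $y\neq0$, the map $*y$ is a parabolic element of $\mathrm{SL}(2,\mathbb C)$ acting on the right. It fixes $y$, preserves $\langle\ ,\ \rangle$, and depends only on $\pm y$. Hence $(s*x)*y=(s*y)*(x*y)$. In this way $\mathcal P=(\mathbb C^2\setminus0)/\pm$ is identified with the set of parabolic elements of $\mathrm{PSL}(2,\mathbb C)$, and $*$ with conjugation. We will use the Plücker relation

$$\langle v_0,v_2\rangle\langle v_1,v_3\rangle-\langle v_0,v_3\rangle\langle v_1,v_2\rangle=\langle v_0,v_1\rangle\langle v_2,v_3\rangle. \tag{2}$$

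### 2.2 Shadow-colorings and corners

The *sides* of $D$ are the edges of its underlying 4-valent graph. The Wirtinger generator of a side $k$ passes beneath it from right to left. Let $a_k$ be a vector representing its image under $\rho$. Nothing below depends on the sign of $a_k$.

A *shadow-coloring* also assigns a vector $s_R\ne0$ to each region $R$, so that if $s$ is the color to the right of a side $k$, then $s*a_k$ is the color to its left. This rule is consistent around each crossing by the identity in Section 2.1. Thus the color $s_0$ of one region can be chosen freely, and every other color is its image under an invertible linear map. Note that $\langle a_k,s_R\rangle$ is the same for the two regions beside $k$.

**Definition 2.1.** A shadow-coloring together with a vector $p$ is *admissible* if, for every side $k$ and each region $R$ beside it,

$$\langle a_k,s_R\rangle\ne0,\qquad\langle a_k,p\rangle\neq0,\qquad t_R:=\langle s_R,p\rangle\ne0 .$$

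Since $\langle s,s*a\rangle=\langle s,a\rangle^2$, these are exactly the conditions imposed in [3]. They exclude finitely many lines for $s_0$, and then finitely many lines for $p$. So admissible pairs $(s_0,p)$ exist and are dense. We fix one.

At a crossing, name the four ends of sides $e,f,g,h$ counterclockwise, starting with the outgoing end of the over-strand. The colors are as follows.

```
                      e  (y)
                      ^
              s*y     |     s
  (±x*y)  f -------   |   ------- h  (x)
              s'*y    |     s'
                      |
                      g  (y)
```

Here $s'=s\pm\langle s,x\rangle x$, according to the direction of the under-strand. Each of the four *corners* $c$ has a sign $\sigma_c$, an under-color $x_c$ and a region color $s_c$:

| $c$ | $ef$ | $fg$ | $gh$ | $he$ |
|---|---|---|---|---|
| $\sigma_c$ | $+1$ | $-1$ | $+1$ | $-1$ |
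| $x_c$ | $x*y$ | $x*y$ | $x$ | $x$ |
| $s_c$ | $s*y$ | $s'*y$ | $s'$ | $s$ |

We write $t_c=\langle s_c,p\rangle$. Because $*y$ preserves determinants, all four corners satisfy

$$\langle x_c,y\rangle=\langle x,y\rangle,\qquad\langle x_c,s_c\rangle=\langle x,s\rangle. \tag{3}$$

The crossing is *degenerate* if $\langle x,y\rangle=0$.

For a function $\varphi$ on the sides, let $\delta_c\varphi$ be its value on the under-end of $c$ minus its value on the over-end.

**Lemma 2.2.** *The numbers $\sigma_c\,\delta_c\varphi$ sum to zero over the corners at any crossing, and also over the corners in any region.*

*Proof.* For a corner $c=km$, written counterclockwise, we have $\sigma_c\delta_c\varphi=\varphi_m-\varphi_k$. These differences telescope around a crossing and along each boundary circuit of a region. ∎

### 2.3 Octahedral triangulation

In the rest of Section 2, assume that $D$ is connected and that each component has both an over-crossing and an under-crossing. Let $\widehat M$ be $\mathbb S^3$ with each component of $L$ collapsed to a point. We recall its standard triangulation [12, Section 3], described through bipyramids as in [1].

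Place poles $\pm\infty$ above and below the diagram. Over each region lies a bipyramid with apices $\pm\infty$. Its equatorial vertices are the collapsed sides of the region, and its equatorial edges are the vertical segments joining the two strands at the crossings. Dividing the bipyramids along their axes gives one tetrahedron $T_c$ for each corner. The four tetrahedra at a crossing surround its vertical segment and form an octahedron.

Order the vertices of $T_c$ as (under-strand, over-strand, $-\infty$, $+\infty$). This ordering has orientation $\sigma_c$. Indeed, the corner $ef$ is modeled on the positive simplex $(0,1,0),(1,0,0),(1,1,-1),(1,1,1)$, and adjacent corners are mirror images.

Lift the triangulation to the universal cover of $\mathbb S^3\setminus L$, with its ideal vertices added. A *decoration* is a map $d$ from the lifted vertices to $\mathcal P$ such that $d(\gamma v)=d(v)\rho(\gamma)^{-1}$.

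The coloring defines a decoration. Label each ideal vertex by the image of its meridian. Label one lift of $+\infty$ by $p$, and lift all the bipyramids to share this apex. Their equatorial vertices then carry the colors $a_k$. Passing from the right of a side to its left moves the lower apex by the inverse of the Wirtinger generator. Hence labeling the lower apices by the $s_R$ is consistent with equivariance, and $T_c$ receives the labels $(x_c,y,s_c,p)$.

At a crossing, define $p'$ by $p'*y=p$. Translating $T_{ef}$ and $T_{fg}$ back by $*y$ assembles the lifted octahedron

$$(x,y,s',p)-(x,y,s,p)-(x,y,s',p')+(x,y,s,p'). \tag{4}$$

Its pairs of opposite vertices are $\{x,y\}$, $\{s,s'\}$ and $\{p,p'\}$. At *every* crossing we now replace the diagonal $xy$ by $ss'$, which gives

$$(x,s,s',p)-(y,s,s',p)-(x,s,s',p')+(y,s,s',p'). \tag{5}$$

The chains (4) and (5) have the same ordered boundary faces, so the tetrahedra (5) also form an ordered triangulation of $\widehat M$, with the orientations shown. In each of them the four vectors are pairwise independent. This follows from admissibility, since $\langle s,s'\rangle=\pm\langle s,x\rangle^2$ and $\langle v,p'\rangle=\langle v*y,p\rangle$.

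### 2.4 Complex volume of $\rho$

Let $\operatorname{Log}$ and $\mathrm{Li}_2$ be the principal branches, with $u\,\mathrm{Li}_2'(u)=-\operatorname{Log}(1-u)$. Fix an even function $\ell$ on $\mathbb C^\times$ with $e^{\ell(t)}=\pm t$, such as $\frac12\operatorname{Log}t^2$. For pairwise independent vectors $v_0,\dots,v_3$, put $\ell_{ab}=\ell(\langle v_a,v_b\rangle)$ and

$$u=\frac{\langle v_0,v_3\rangle\langle v_1,v_2\rangle}{\langle v_0,v_2\rangle\langle v_1,v_3\rangle},\qquad
\begin{aligned}\omega_0&=\ell_{03}+\ell_{12}-\ell_{02}-\ell_{13},\\ \omega_1&=\ell_{02}+\ell_{13}-\ell_{01}-\ell_{23}.\end{aligned}$$

By (2), there are integers $m,n$ with $\omega_0=\operatorname{Log}u+m\pi i$ and $\omega_1=-\operatorname{Log}(1-u)+n\pi i$. Neumann's extended Rogers dilogarithm is

$$\widehat L(v_0,\dots,v_3)=\mathrm{Li}_2(u)+\tfrac12\operatorname{Log}u\operatorname{Log}(1-u)+\tfrac{\pi i}2\big(n\operatorname{Log}u+m\operatorname{Log}(1-u)\big)-\tfrac{\pi^2}6 .$$

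From now on, $\equiv$ means equality modulo $\pi^2\mathbb Z$. Modulo $\pi^2$, the value of $\widehat L$ depends continuously on $(u,\omega_0,\omega_1)$, and any five pairwise independent vectors satisfy the five-term relation

$$\sum_{a=0}^4(-1)^a\,\widehat L(v_0,\dots,\widehat{v_a},\dots,v_4)\equiv0 . \tag{6}$$

See [10, Section 2] and [15, Sections 1 and 3]. The relation holds for every $\ell$, because Neumann's ten flattening conditions are linear identities in the $\ell_{ab}$.

Zickert defines $i(\mathrm{vol}(\rho)+i\,\mathrm{cs}(\rho))$ as the value of $\widehat L$ on the fundamental class. Concretely, it is the sum of $\pm\widehat L$, signed by orientation, over the tetrahedra of any ordered, decorated triangulation of $\widehat M$ in which the two labels on each edge are independent. Non-ideal vertices are allowed [15, Section 5]. (He uses cosets of the unipotent subgroup in place of vectors up to sign. His long-edge labels are our determinants up to sign; see also [2, 11].)

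For the triangulation (5), the definition reads

$$i(\mathrm{vol}(\rho)+i\,\mathrm{cs}(\rho))\equiv\sum_j\Phi_j, \tag{7}$$

where $j$ runs over the crossings and

$$\Phi_j=\widehat L(x,s,s',p)-\widehat L(y,s,s',p)-\widehat L(x,s,s',p')+\widehat L(y,s,s',p').$$

## 3 Optimistic limit

Let $\log$ be any fixed function on $\mathbb C^\times$ with $e^{\log t}=t$. Cho's potential function is $V=\sum_jV_j$. At a non-degenerate crossing,

$$V_j=\mathrm{Li}_2\Big(\frac{z_f}{z_e}\Big)-\mathrm{Li}_2\Big(\frac{z_f}{z_g}\Big)+\mathrm{Li}_2\Big(\frac{z_h}{z_g}\Big)-\mathrm{Li}_2\Big(\frac{z_h}{z_e}\Big)=\sum_{c\text{ at }j}\sigma_c\,\mathrm{Li}_2(u_c),$$

where $u_c$ is the variable of the under-end of $c$ divided by that of its over-end. A degenerate crossing has three more variables $w^j_e,w^j_f,w^j_g$. With $w_h^j=w^j_ew^j_g/w^j_f$, its potential is

$$V_j=-\log w^j_e\log z_e+\log w^j_f\log z_f-\log w^j_g\log z_g+\log w^j_h\log z_h .$$

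At a kink, where two adjacent ends belong to one side, the $w$-variables of those two ends are identified.

Cho's point $(z^{(0)},w^{(0)})$ is given by

$$z_k=\frac{\langle a_k,p\rangle}{\langle a_k,s_R\rangle}\quad(R\text{ beside }k),\qquad
w^j_e=\frac{t_{he}}{t_{ef}},\quad w^j_f=\frac{t_{fg}}{t_{ef}},\quad w^j_g=\frac{t_{fg}}{t_{gh}},\quad w^j_h=\frac{t_{he}}{t_{gh}}. \tag{8}$$

These values satisfy $w^j_h=w^j_ew^j_g/w^j_f$. They also respect the identification at a kink, since the two corners adjacent to the corner of the loop lie in one region. Everything below is evaluated at (8), and we omit the superscript $(0)$.

**Lemma 3.1.** *Every corner $c$ at a crossing $j$ satisfies*

$$1-u_c=\kappa_j\,t_c,\qquad\text{where }\ \kappa_j=\frac{\langle x,y\rangle}{\langle x,s\rangle\langle y,p\rangle}.$$

*Proof.* By (8) and (2),

$$u_c=\frac{\langle x_c,p\rangle\langle y,s_c\rangle}{\langle x_c,s_c\rangle\langle y,p\rangle},\qquad 1-u_c=\frac{\langle x_c,y\rangle\langle s_c,p\rangle}{\langle x_c,s_c\rangle\langle y,p\rangle}.$$

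Now apply (3). ∎

**Theorem 3.2.** *The point (8) solves $\mathcal H$. Moreover, $z_k\neq0,\infty$ and $w^j_k\ne0,1,\infty$, and the values $z_e,z_f,z_g,z_h$ are distinct at a non-degenerate crossing and equal at a degenerate one.*

*Proof.* By admissibility, all the values are finite and nonzero. The two regions beside a side have different numbers $t_R$, because

$$\langle s*a,p\rangle-\langle s,p\rangle=\langle s,a\rangle\langle a,p\rangle\ne0.$$

Thus $w^j_k\neq1$. If $\kappa_j\neq0$, Lemma 3.1 shows that $u_c\ne1$ and that adjacent corners have different $u_c$, so the four values of $z$ are distinct. If $\kappa_j=0$, it shows that they are equal. In that case each $w^j_k\,\partial V/\partial w^j_k$ vanishes, being a difference of two of their logarithms.

It remains to check the equations for $z$. Consider one end of a side $k$, and let $c^-$ and $c^+$ be the corners just before and just after it, counterclockwise. This end contributes the factor $t_{c^+}/t_{c^-}$ to $\exp(z_k\,\partial V/\partial z_k)$. Indeed, at a non-degenerate crossing, differentiation gives $(1-u_{c^+})/(1-u_{c^-})$, and $\kappa_j$ cancels. At a degenerate crossing it gives $1/w_e^j$, $w_f^j$, $1/w_g^j$ or $w_h^j$, which is this ratio by (8). At the other end of $k$, the same two regions occur in the opposite order. So the product of the two factors is $1$. ∎

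The statement in [3] also lists $z_k\ne1$. This is not required of a solution there, and it fails in both examples of Section 4. It can always be arranged by rescaling $p$.

**Theorem 3.3.** *At the point (8), we have $V_0\equiv i(\mathrm{vol}(\rho)+i\,\mathrm{cs}(\rho))$.*

We first write $V_0$ as a sum over corners. Put $\zeta_k=\log z_k$ and

$$F(\xi)=\mathrm{Li}_2(e^\xi)+\xi\operatorname{Log}(1-e^\xi)\quad(\xi\notin2\pi i\mathbb Z),\qquad F(0)=\frac{\pi^2}6 .$$

This classical function (compare [14]) is continuous at $0$. Elsewhere it is continuous modulo $4\pi^2$, because its jump across the cut of $\mathrm{Li}_2$ is $\pm2\pi i(\xi-\operatorname{Log}e^\xi)$.

The operation (1) is linear in $V$, and it turns $\mathrm{Li}_2(u_c)$ into $F(\delta_c\zeta)$. At a degenerate crossing it turns $V_j$ into $0$, since $V_j$ is linear in the $\zeta_k$ and its $w$-derivatives vanish. There we also have $\sum_c\sigma_cF(\delta_c\zeta)=\sum_c\sigma_cF(0)=0$. Hence, summing over all corners of $D$,

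$$V_0=\sum_c\sigma_c\,F(\delta_c\zeta). \tag{9}$$

The next lemma compares (9) with (7) at one crossing. Put $Z_k=\ell(\langle a_k,p\rangle)-\ell(\langle a_k,s_R\rangle)$, where $R$ is beside $k$.

**Lemma 3.4.** *At every crossing $j$, degenerate or not,*

$$\Phi_j\equiv\sum_{c\text{ at }j}\sigma_c\Big\{F(\delta_c\zeta)+\tfrac12\,\delta_c(Z-\zeta)\,\log t_c-\tfrac12\,(\delta_c\zeta)\,\ell(t_c)\Big\}. \tag{10}$$

*Proof.* In the notation of Section 2.4, let $\xi$ be any logarithm of $u$ and $\eta$ any logarithm of $1-u$. Then

$$\begin{aligned}
\widehat L+\tfrac{\pi^2}6&=\mathrm{Li}_2(u)+\tfrac12\omega_0\operatorname{Log}(1-u)+\tfrac12\big(\omega_1+\operatorname{Log}(1-u)\big)\operatorname{Log}u\\
&\equiv F(\xi)+\tfrac12(\omega_0-\xi)\operatorname{Log}(1-u)+\tfrac12\xi\omega_1\\
&\equiv F(\xi)+\tfrac12(\omega_0-\xi)\,\eta+\tfrac12\xi\omega_1 .
\end{aligned}\tag{11}$$

We first replaced $\operatorname{Log}u$ by $\xi$, and then $\operatorname{Log}(1-u)$ by $\eta$. Each time the logarithm changed by an element of $2\pi i\mathbb Z$, and its coefficient was in $\frac{\pi i}2\mathbb Z$.

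Suppose that $j$ is non-degenerate. Apply (6) to $(x,y,s,s',p)$ and to $(x,y,s,s',p')$, and subtract. The terms $\widehat L(x,y,s,s')$ cancel, so $\widehat L$ takes the same value on (4) and (5). That is,

$$\Phi_j\equiv\sum_{c\text{ at }j}\sigma_c\,\widehat L(x_c,y,s_c,p).$$

The tetrahedron $(x_c,y,s_c,p)$ has

$$u=u_c,\qquad\omega_0=\delta_cZ,\qquad\omega_1=C_j-\ell(t_c),$$

where, by (3), $C_j=\ell(\langle x,s\rangle)+\ell(\langle y,p\rangle)-\ell(\langle x,y\rangle)$. In (11) take $\xi=\delta_c\zeta$ and, by Lemma 3.1, $\eta=\log\kappa_j+\log t_c$. In the signed sum over the four corners, the terms containing $\log\kappa_j$ or $C_j$ cancel by Lemma 2.2. The constants $\pi^2/6$ cancel as well. What remains is (10).

This argument used only the vectors $x,y,s,p$ at one crossing, with its four ends regarded as separate sides. It does not require them to extend to a coloring of $D$, and it is valid for any choice of $\log$ and $\ell$.

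If $j$ is degenerate, replace $y$ by $y+\varepsilon p$ at this crossing alone. For small $\varepsilon\neq0$ the crossing is still admissible, and it is non-degenerate because $\langle x,y+\varepsilon p\rangle=\varepsilon\langle x,p\rangle$. So (10) holds for it. Keep the values of $\log$ and $\ell$ at the finitely many nonzero arguments occurring in (10) for $\varepsilon=0$, and choose both functions to be continuous near those arguments. As $\varepsilon\to0$, the left side tends to $\Phi_j$ modulo $\pi^2$, since no determinant in (5) vanishes. The right side tends to its value at $\varepsilon=0$, since $\delta_c\zeta\to0$ and $F$ is continuous at $0$. ∎

*Proof of Theorem 3.3.* Let $D$ be as in Section 2.3, and sum (10) over all crossings. The numbers $\log t_c$ and $\ell(t_c)$ depend only on the region containing $c$. By Lemma 2.2, the terms involving them cancel in each region. Therefore (7) and (9) give

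$$i(\mathrm{vol}(\rho)+i\,\mathrm{cs}(\rho))\equiv\sum_j\Phi_j\equiv\sum_c\sigma_cF(\delta_c\zeta)=V_0 .$$

This covers every diagram of a non-split link, in particular of a hyperbolic link.

Any other $D$ becomes a diagram $D'$ as in Section 2.3 after second Reidemeister moves that add crossings, and the coloring extends to $D'$. Suppose the extension is admissible. The old crossings keep their values of $z$. The two crossings created by a move are mirror images with equal values of $z$ on corresponding ends, so their terms in (9) cancel. Hence the theorem holds for $D$ for a dense set of pairs $(s_0,p)$. It follows for every pair admissible for $D$ by the continuity of (9) modulo $4\pi^2$, with $\log$ taken to be continuous near the given $z_k$. ∎

**Remark 3.5.** The branches may also be chosen separately for each variable and each dilogarithm. Changing the branch of a dilogarithm, together with its derivative, changes $F$ by a multiple of $4\pi^2$. Adding $2\pi i$ to the logarithm of a variable $v$ changes $V_0$ by $-2\pi i\,v\,\partial V/\partial v$ modulo $4\pi^2$, and this lies in $4\pi^2\mathbb Z$ by Theorem 3.2.

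## 4 Examples

We use the diagrams, colorings and numbering of [3, Section 4], where $p=(2,1)$. Each row of the tables lists the four arguments $u_c$ in $V_j$, the regions $R$ containing the corresponding corners, and the common value $\kappa_j$ of $(1-u_c)/t_R$.

### 4.1 Figure-eight knot $4_1$

Let $\theta^2+\theta+1=0$. The coloring gives

$$(t_1,\dots,t_6)=-(1,\ 2,\ 3\theta+5,\ 6\theta+7,\ 4\theta+9,\ 2\theta+3),$$

$$(z_1,\dots,z_8)=\Big(2,\ \tfrac{-2}{2\theta+1},\ \tfrac1{\theta+2},\ 1,\ -3\theta-2,\ \tfrac{3\theta+2}{2\theta},\ \tfrac32,\ 3\Big).$$

| $u_c$ | regions | $\kappa_j$ |
|---|---|---|
| $z_5/z_7,\ z_5/z_8,\ z_4/z_8,\ z_4/z_7$ | $4,3,2,1$ | $-1/3$ |
| $z_1/z_3,\ z_1/z_4,\ z_8/z_4,\ z_8/z_3$ | $6,1,2,3$ | $1$ |
| $z_3/z_6,\ z_3/z_5,\ z_2/z_5,\ z_2/z_6$ | $6,3,4,5$ | $-1/(4\theta+5)$ |
| $z_6/z_1,\ z_6/z_2,\ z_7/z_2,\ z_7/z_1$ | $6,5,4,1$ | $-1/4$ |

The equation of side 1 becomes $(t_1/t_6)(t_6/t_1)=1$. The cancellation in region 2 is $(\varphi_4-\varphi_8)+(\varphi_8-\varphi_4)=0$. The optimistic limits for the two roots $\theta$, computed in [3], are $\pm\,2.0298\ldots\,i$.

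### 4.2 Trefoil knot $3_1$

This diagram has three non-degenerate crossings and a kink. Here

$$(t_1,\dots,t_6)=-(5,3,7,2,1,8),\qquad(z_1,\dots,z_8)=\big(\tfrac32,\tfrac12,1,-2,2,3,3,3\big).$$

| $u_c$ | regions | $\kappa_j$ |
|---|---|---|
| $z_2/z_5,\ z_2/z_4,\ z_1/z_4,\ z_1/z_5$ | $2,1,3,5$ | $-1/4$ |
| $z_6/z_3,\ z_6/z_2,\ z_5/z_2,\ z_5/z_3$ | $4,1,2,5$ | $1$ |
| $z_4/z_1,\ z_4/z_8,\ z_3/z_8,\ z_3/z_1$ | $3,1,4,5$ | $-1/3$ |

The kink has $\kappa_j=0$ and $V_j=\log w\,(\log z_8-\log z_6)$, with $w=t_1/t_4=5/2$. The equation of side 6 becomes $(t_1/t_4)\,w^{-1}=1$. The kink contributes nothing to (9), and the other three crossings give $-1.6449\ldots$, in numerical agreement with $-\pi^2/6$ and with [3].

## References

[1] C. Adams, *Bipyramids and bounds on volumes of hyperbolic links*, Topology Appl. 222 (2017).

[2] S. Garoufalidis, D. P. Thurston and C. K. Zickert, *The complex volume of SL(n,ℂ)-representations of 3-manifolds*, arXiv:1111.2828.

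[3] J. Cho, *Quandle theory and the optimistic limits of the representations of link groups*, arXiv:1409.1764.

[4] J. Cho, *Optimistic limit of the colored Jones polynomial and the existence of a solution*, arXiv:1410.0525.

[5] J. Cho, H. Kim and S. Kim, *Optimistic limits of Kashaev invariants and complex volumes of hyperbolic links*, arXiv:1301.6219.

[6] A. Inoue and Y. Kabaya, *Quandle homology and complex volume*, Geom. Dedicata 171 (2014); arXiv:1012.2923.

[7] C. McPhail-Snyder, *Hyperbolic structures on link complements, octahedral decompositions, and quantum $\mathfrak{sl}_2$*, arXiv:2203.06042.

[8] C. McPhail-Snyder, *Surgery calculus for classical $\mathrm{SL}_2(\mathbb C)$ Chern–Simons theory*, arXiv:2210.09469.

[9] C. McPhail-Snyder, *Octahedral coordinates from the Wirtinger presentation*, arXiv:2404.19155.

[10] W. D. Neumann, *Extended Bloch group and the Cheeger–Chern–Simons class*, Geom. Topol. 8 (2004); arXiv:math/0307092.

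[11] H. Kim, S. Kim and S. Yoon, *Octahedral developing of knot complement II: Ptolemy coordinates and applications*, arXiv:1904.06622.

[12] J. Weeks, *Computation of hyperbolic structures in knot theory*, in Handbook of Knot Theory, Elsevier, 2005; arXiv:math/0309407.

[13] Y. Yokota, *On the complex volume of hyperbolic knots*, J. Knot Theory Ramifications 20 (2011).

[14] D. Zagier, *The dilogarithm function*, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007.

[15] C. K. Zickert, *The volume and Chern–Simons invariant of a representation*, Duke Math. J. 150 (2009); arXiv:0710.2049.
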